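\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A Universal Summand for Symplectic Origami}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each dimension $4m\geq 8$ we construct one closed simply connected manifold $U$ such that $M\#U$ is an origami manifold for every closed stably complex $4m$-manifold $M$. The origami form is symplectic on the punctured $M$, where its stable complex structure and its cohomology class can be prescribed. The proof folds a large closed symplectic manifold along many copies of $\CP^m$, which removes all but a bounded part of its unwanted middle homology.
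\end{abstract}

\maketitle

\section{Introduction}

Folded symplectic forms are plentiful. By a theorem of Cannas da Silva~\cite{Ca}, a closed oriented manifold of even dimension has one exactly when it is stably complex. Cannas da Silva, Guillemin and Pires~\cite{CGP} singled out the \emph{origami forms}, those whose null foliation is a circle fibration. They showed that a closed origami manifold unfolds into closed symplectic manifolds, from which it can be folded back.

This paper is about the question of which manifolds are origami. By the unfolding theorem, to put an origami form on a given manifold one must find closed symplectic manifolds whose divisor complements fit inside it, and no $h$-principle is available for closed symplectic manifolds. Earlier work deals mostly with the toric case~\cite{CGP,HP,MP,AMPZ}. (Decompositions into two exact symplectic halves are studied in~\cite{Ba,HW}, without control of the null foliation.) We show that in dimensions divisible by four, starting from eight, the condition of~\cite{Ca} suffices once a fixed summand is added.

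Manifolds are smooth and oriented, and $M^\circ$ denotes the complement of an open disc in $M$.

\begin{theorem}\label{main}
For every $m\geq2$ there is a closed simply connected $4m$-manifold $U$ with the following property. Let $M$ be any closed connected stably complex $4m$-manifold and let $b\in H^2(M;\RR)$. Then $M\#U$ has an origami form which is symplectic on $M^\circ$, induces there the given stable complex structure, and represents there the class $b$.
\end{theorem}

Nothing is assumed about the fundamental group or the cohomology of $M$, and $U$ depends on the dimension alone. For instance, $U\#\,k(S^1\times S^{4m-1})$ is origami for every $k$, and so is the sum of $U$ with any homotopy sphere or any closed stably parallelizable hyperbolic manifold of that dimension.

The hypothesis is close to necessary. If $M\#U$ is origami, then it is stably complex~\cite{CGW}, hence so is $M^\circ$. The obstruction to extending this structure over $M$ lies in $\pi_{4m-1}(SO/U)$, which is $\ZZ/2$ for even $m$ and zero for odd $m$.

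\begin{corollary}
In dimensions $12,20,28,\dots$, a closed connected manifold $M$ has a folded symplectic form if and only if $M\#U$ has an origami form.
\end{corollary}

The closest general results are those of Eliashberg and Murphy~\cite{EM}, who obtain symplectic forms with a conical singularity on connected sums, and of Fine and Panov~\cite{FP}, who dominate any closed oriented even-dimensional manifold by a symplectic one. The first leaves a singular point that cannot be filled. The second, like other constructions with Donaldson divisors, creates middle homology with no bound on its rank. Removing such homology is the main issue here.

In Section~\ref{sums} we fold along symplectic submanifolds of any codimension and collect the topological tools. Section~\ref{hyper} combines~\cite{EM} with Donaldson's theory to make $M\#X_d$ symplectic, where $X_d$ is a projective hypersurface of large degree $d$ and $M$ satisfies a numerical condition. That step is auxiliary: the summand $X_d$ grows with $M$. In Section~\ref{universal} we construct $U$.

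Section~\ref{folding} contains the main argument. We represent an orthogonal system of middle-dimensional classes by disjoint symplectic copies of $\CP^m$, and remove each class by one fold. What is left has bounded Betti numbers, but its cup products and Pontryagin classes still depend on $d$. We cancel this dependence by folding two such manifolds onto the two halves of a fixed origami manifold. The use of Gromov's embedding theorem to supply centers for a blow-up goes back to McDuff~\cite{Mc}.

We do not prove that $M$ itself is origami, and we do not treat the dimensions $4m+2$; see Remark~\ref{limits}.

\section{Origami Sums}\label{sums}

Throughout, $n=2m\geq4$. We write stable complex bundles as classes in reduced $K$-theory, and $L_x$ is the line bundle with first Chern class $x$.

\subsection{Folding along a submanifold}

\begin{definition}[\cite{CGP}]
A closed $2$-form $\omega$ on a $2n$-manifold is \emph{folded symplectic} if $\omega^n$ vanishes transversally along a hypersurface $Z$ and $\omega|_Z$ has rank $2n-2$. It is an \emph{origami form} if, moreover, the kernel of $\omega|_Z$ is tangent to a fibration of $Z$ by oriented circles over a compact base.
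\end{definition}

The following is the radial blow-up of~\cite{CGP} along two exceptional divisors. It is a folded relative of Gompf's sum~\cite{Go}, but it needs no condition on the codimension.

\begin{proposition}\label{sum}
Let $(\Sigma,\sigma)$ be a closed symplectic manifold, embedded isosymplectically and with positive codimension in the symplectic parts of origami manifolds $X_1$ and $X_2$. Suppose that both symplectic normal bundles are isomorphic to a hermitian bundle $\nu$. Remove small open disc bundles about the two copies of $\Sigma$ and identify the boundaries. The resulting manifold has an origami form, equal to the given forms away from the seam.
\end{proposition}

\begin{proof}
Let $Z$ be the sphere bundle of $\nu$. A unitary connection gives a connection form $\alpha$ for the scalar circle action on $Z$. By the symplectic neighborhood theorem, both forms equal $\sigma+d(\rho\alpha)$ near $\Sigma$, where $\rho=|v|^2/2$. Remove the sets $\{\rho<\delta\}$. Across the seam use the coordinate $t$ given by $\rho=\delta+t^2$, positive on $X_1$ and negative on $X_2$. The form becomes
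\[
 (\sigma+\delta\,d\alpha)+d(t^2\alpha).
\]
The first term is the restriction of a symplectic form to a regular level of the moment map $\rho$, so its kernel is tangent to the circles. The top power of the whole form is $t$ times a volume form.
\end{proof}

We call this the \emph{origami sum along $\Sigma$}. Along a point it is a connected sum.

\begin{example}\label{quadric}
The complement of a tubular neighborhood of a smooth hyperplane section in the quadric of complex dimension $n$ is the disc bundle of $T^*S^n$. The sum of two quadrics along this section is the double of that disc bundle, which is $S^n\times S^n$. Hence $S^n\times S^n$ is origami.
\end{example}

\begin{example}\label{models}
We shall use two origami manifolds containing $\CP^m$ with its Fubini--Study form, normalized so that lines have area one.
\begin{itemize}
\item[($+$)] $G_+=\CP^n$, with a linear $\CP^m$. The normal bundle is $\nu_+=\mathcal O(1)^{m}$, with Euler number $1$.
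\item[($-$)] $G_-=\overline{\CP^n}$, obtained by blowing up a symplectic point of the origami sphere $S^{2n}$ of~\cite{CGP} and rescaling. We take a linear $\CP^m$ in the exceptional divisor. The normal bundle is $\nu_-=\mathcal O(1)^{m-1}\oplus\mathcal O(-1)$, with Euler number $-1$.
\end{itemize}
Let $x\in H^2(G_+)$ and $y\in H^2(G_-)$ be the generators that are positive on lines. The stable tangent bundles are $(n+1)L_x$ and $nL_y+L_y^{-1}$.
\end{example}

\subsection{Middle-dimensional submanifolds}

\begin{lemma}\label{embed}
Let $(X,\omega)$ be a simply connected symplectic $2n$-manifold, possibly open. Let $(\Sigma_i,\sigma_i)$ be finitely many closed simply connected symplectic $n$-manifolds, and let $f_i:\Sigma_i\to X$ be maps with $f_i^*[\omega]=[\sigma_i]$. Let $\nu_i$ be the complex bundle of rank $m$ in the stable class $f_i^*TX-T\Sigma_i$. Then
\[
 [f_i]\cdot[f_i]\equiv c_m(\nu_i)[\Sigma_i]\pmod 2 .
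\]
If equality holds for all $i$ and $[f_i]\cdot[f_j]=0$ for $i\neq j$, then the $f_i$ are homotopic to disjoint isosymplectic embeddings with normal bundles $\nu_i$.
\end{lemma}

\begin{proof}
Over a complex of dimension $2m$, each stable class contains exactly one complex bundle of any given rank $\geq m$. So $\nu_i$ is well defined and $f_i^*TX\cong T\Sigma_i\oplus\nu_i$. By Hirsch's theorem, $f_i$ is homotopic to an immersion whose differential is homotopic to the inclusion of $T\Sigma_i$. If $I$ is its signed number of double points, then $[f_i]^2=c_m(\nu_i)[\Sigma_i]+2I$. This proves the congruence.

Under the further hypotheses, the Whitney trick gives regular homotopies to disjoint embeddings. We now use Gromov's theorem~\cite{Gr}, \cite[12.1.1]{EMi}. It states that an embedding of a closed symplectic manifold in codimension at least four is isotopic to an isosymplectic one, provided it respects the cohomology classes and its differential is homotopic through monomorphisms to an isosymplectic one. Apply it inside disjoint tubular neighborhoods. The normal bundles obtained have rank $m$ and the stable classes of the $\nu_i$.
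\end{proof}

A \emph{hyperbolic pair} in a lattice is a pair $e,f$ with $e^2=f^2=0$ and $e\cdot f=1$.

\begin{lemma}\label{lattice}
Let $\Lambda$ be a unimodular symmetric lattice with $b_\pm\geq q+g+1$. The common kernel of any $q$ linear forms on $\Lambda$ contains $g$ mutually orthogonal hyperbolic pairs.
\end{lemma}

\begin{proof}
By the classification of indefinite lattices, $\Lambda$ contains a sum of $q+g$ hyperbolic planes. On this sum a linear form is the product with a multiple of a primitive vector. That vector lies in a hyperbolic plane~\cite{Wa}, whose orthogonal complement is a sum of $q+g-1$ hyperbolic planes. Repeat.
\end{proof}

\subsection{Surgery}

Let $\cB\to BO$ be a fibration, where $\cB$ has finite $n$-skeleton. A \emph{smoothing} of a $2n$-manifold in $\cB$ is an $n$-connected lift of its stable normal bundle. We give $S^n\times S^n$ its canonical structure, which bounds. We use two results of Kreck.

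\begin{theorem}[{\cite[Theorem 2, Corollary 3, Theorem D]{Kr}}]\label{kreck}
Let $M_0,M_1$ be compact connected $2n$-manifolds with the same boundary and Euler characteristic. Suppose that they have smoothings in $\cB$ which are bordant relative to the boundary.
\begin{itemize}
\item[(a)] For some $r$, the identity of the boundary extends to a diffeomorphism $M_0\#\,r(S^n\times S^n)\to M_1\#\,r(S^n\times S^n)$ that respects the $\cB$-structures.
\item[(b)] If the $M_i$ are closed and simply connected and $M_0$ has a summand $S^n\times S^n$, then $M_0$ and $M_1$ are diffeomorphic.
\end{itemize}
\end{theorem}

Part (b) is stated in~\cite{Kr} for the normal $(n-1)$-type. One reduces to that case by replacing $\cB$ with a Moore--Postnikov stage over $BO$.

\begin{definition}
A closed connected stably complex $2n$-manifold $M$ is \emph{balanced} if $c_n[M]=\chi(M)-2$.
\end{definition}

A connected sum of balanced manifolds is balanced.

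\begin{lemma}\label{balance}
For every closed connected stably complex $M$ there are an integer $0\leq j<2(n-2)!$ and a stable complex structure on $S^2\times S^{2n-2}$ such that
\[
 M'=M\#(S^2\times S^{2n-2})\#\,j(S^n\times S^n)
\]
is balanced.
\end{lemma}

\begin{proof}
The number $c_n[M]-\chi(M)$ is even. Twice any complex bundle on $S^2$ or on $S^{2n-2}$ is stably trivial as a real bundle. By Bott periodicity, $S^2\times S^{2n-2}$ therefore has stable complex structures with $c_n$ equal to any multiple of $4(n-2)!$. Each summand $S^n\times S^n$ raises $\chi$ by $2$ and leaves $c_n$ unchanged.
\end{proof}

\section{Sums with Hypersurfaces}\label{hyper}

Let $X_d\subset\CP^{n+1}$ be a smooth hypersurface of degree $d$, with hyperplane class $a$. The map $X_d\to\CP^\infty$ is $n$-connected, the stable tangent bundle is $(n+2)L_a-L_a^d$, and both $b_+$ and $b_-$ tend to infinity with $d$.

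\begin{theorem}\label{implant}
Let $M$ be balanced. For all large $d$, the manifold $M\#X_d$ has a symplectic form in the class $a$ which induces the stable complex structure of the connected sum.
\end{theorem}

We shall find a closed Donaldson divisor in a manifold of dimension $2n+2$ with concave boundary. The way in which it closes up near the boundary is suggested by the open books of Giroux and Mohsen~\cite{Gi}.

\subsection{The ambient manifold}

Let $H=\{z_0=0\}\subset\CP^{n+1}$. A radial map identifies $\CP^{n+1}\smallsetminus H$ symplectically with an open ball in $\CC^{n+1}$. Let $Y$ be the boundary connected sum of $M\times D^2$ with the complement of a small concentric ball in $\CP^{n+1}$. The stable complex structure of $M$ and the complex structure of $\CP^{n+1}$ give an almost complex structure on $Y$. By~\cite{BEM}, the induced almost contact structure on $\partial Y\cong M\times S^1$ is homotopic to an overtwisted contact structure.

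By~\cite[Theorem 1.1]{EM}, a connected almost symplectic cobordism of dimension at least six between nonempty contact manifolds, with overtwisted negative end, is homotopic relative to the boundary to a Liouville cobordism. Apply this between $\partial Y$ and a round sphere enclosing the removed ball. After rescaling and inserting a piece of symplectization, we obtain a symplectic form $\omega$ on $Y$ such that:
\begin{itemize}
\item $\omega$ is the Fubini--Study form on a neighborhood of $H$, and its almost complex structure is homotopic to the given one relative to that neighborhood;
\item $\omega=d\lambda$ on $Y\smallsetminus H$, with $\lambda$ the standard radial primitive near $H$;
\item $\lambda=e^t\alpha$ on a collar $[-\delta,\delta]\times\partial Y$, where $\alpha$ is a contact form and $\partial Y=\{t=-\delta\}$.
\end{itemize}
Choose a compatible $J$ which is standard near $H$, and which on the collar preserves $\xi=\ker\alpha$ and sends $\partial_t$ to the Reeb field.

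Let $L$ be the hermitian line bundle equal to $\mathcal O(1)$ near $H$ and trivial on $Y\smallsetminus H$, with connection $d-2\pi i\lambda$ there. Let $\theta$ be a circle-valued function on the collar, homotopic to the projection $M\times S^1\to S^1$. Let $E$ be the trivial line bundle, with a unitary connection that is trivial near $H$ and makes $\theta$ parallel on the collar. We regard $\theta$ as a section of $L^k\otimes E$ over the collar.

\subsection{The divisor}

Norms are taken in the metric $g_k=k\,\omega(\cdot,J\cdot)$. Sections $s_k$ of $L^k\otimes E$ are \emph{asymptotically holomorphic} with constant $C$ if $|\nabla^js_k|\leq C$ and $|\nabla^j\db s_k|\leq Ck^{-1/2}$ for $j\leq2$.

We use the transversality theorem of Donaldson and Auroux~\cite{Do,Au} and its version for real hypersurfaces, due to Mohsen~\cite[\S\S2.2--2.3]{Mo}. Given such sections and $\e>0$, one can add asymptotically holomorphic sections with constant $\e$ so that, for some $\eta>0$ and all large $k$,
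\begin{equation}\label{trans}
\begin{aligned}
 \max(|s_k|,|\nabla s_k|)&\geq\eta &&\text{outside }\{t<0\},\\
 \max\big(|s_k|,\big|\nabla s_k|_\xi\big|\big)&\geq\eta &&\text{on }\{t=0\}.
\end{aligned}
\end{equation}
The perturbations are sums of sections concentrated near points of these compact sets, so the boundary of $Y$ plays no role.

\begin{lemma}\label{section}
Let $\kappa>0$. For large $k$ there is a section $u$ of $L^k\otimes E$ such that:
\begin{itemize}
\item[(i)] $|\db u|+|\nabla\db u|<\kappa\max(|u|,|\nabla u|)$ everywhere;
\item[(ii)] near $H$, $u$ is a homogeneous polynomial $p(z_1,\dots,z_{n+1})$ which defines a smooth hypersurface in $H$;
\item[(iii)] on $\partial Y$, $u$ is homotopic to $\theta$ through nowhere zero sections, and $|u|$ increases outward.
\end{itemize}
\end{lemma}

\begin{proof}
By~\cite[Proposition 34]{Do} there are polynomials $p_k$ of degree $k$ with $|p_k|\leq1$ and $\max(|p_k|,|\nabla p_k|)\geq\eta_0>0$ on $H$. As sections over $\CP^{n+1}$ they are bounded by $1$ and exponentially small at a fixed distance from $H$. After a cutoff they are asymptotically holomorphic on $Y$. There is $c>0$, independent of $k$, such that $\max(|p_k|,|\nabla p_k|)\geq\eta_0/2$ within $g_k$-distance $c$ of $H$.

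Perturb $p_k$ to achieve~\eqref{trans}. Then cut off the perturbation inside this $c$-neighborhood, so that it vanishes within distance $c/2$ of $H$, and call the result $s$. If $\e$ is small in terms of $\kappa,c,\eta_0$, then $s$ satisfies (i) in the $c$-neighborhood. It satisfies (ii) by construction.

On the collar put $v=\exp(-2\pi k(e^t-1))\,\theta$. Then
\[
 \nabla v=-2\pi k\,e^t(dt+i\alpha)\,v .
\]
So $v$ is holomorphic, $\nabla v$ vanishes on $\xi$, and $|\nabla v|\geq c'\sqrt k\,|v|$ with $c'>0$. Cut $v$ off in $\delta/2\leq t\leq\delta$, where it is exponentially small, and set $u=s+v$. Property (iii) holds because $v$ is exponentially large at $t=-\delta$.

Away from the $c$-neighborhood of $H$, the left side of (i) is $O(k^{-1/2})$. It remains to bound the right side from below there. If $t\geq k^{-3/4}$, or outside the collar, then $v$ and $\nabla v$ are negligible and~\eqref{trans} applies. If $t\leq k^{-3/4}$ and $|v|\geq\eta/4$, then $|\nabla u|\geq1$ for large $k$.

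In the remaining case $|v|<\eta/4$ and $|t|\leq k^{-3/4}$, so the point is at $g_k$-distance $O(k^{-1/4})$ from $\{t=0\}$. By~\eqref{trans}, either $|s|\geq\eta/2$ and then $|u|\geq\eta/4$, or $\big|\nabla u|_\xi\big|=\big|\nabla s|_\xi\big|\geq\eta/2$.
\end{proof}

\begin{lemma}\label{lefschetz}
For small $\kappa$ and large $k$, the set $Q=u^{-1}(0)$ is a closed symplectic submanifold, and $Q\to Y$ is $n$-connected.
\end{lemma}

\begin{proof}
Along $Q$, (i) gives $|\db u|<|\partial u|$, so $Q$ is smooth and symplectic. By (iii) it misses $\partial Y$.

For the second claim we follow~\cite{Do}. Let $\varphi=\log|u|^2$ and $\gamma=\db u/u$ on $Y\smallsetminus Q$. At a critical point of $\varphi$ we have $|\partial u|=|\db u|$. By (i), the maximum in (i) is then $|u|$, and $|d\gamma|=O(\kappa)$. The form $\nabla u/u$ equals $\partial\varphi+\gamma-\overline\gamma$, and its differential is the curvature. Hence at a critical point
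\[
 \operatorname{Hess}\varphi(w,w)+\operatorname{Hess}\varphi(Jw,Jw)=\big(-4\pi+O(\kappa)+O(1/k)\big)|w|^2 .
\]
A subspace on which the Hessian is nonnegative thus contains no complex line, and has dimension at most $n+1$. After a small perturbation $\varphi$ is a Morse function with all indices at least $n+1$. It increases outward along $\partial Y$. So $Y$ is obtained from a tubular neighborhood of $Q$ by attaching handles of index at least $n+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{implant}}

Fix $k$, $u$ and $p$ as above. Remove from $Y$ a round tubular neighborhood of $H$ so thin that $u=p$ near its closure. Call the rest $Y_1$, and put $Q_1=Q\cap Y_1$. The new boundary of $Y_1$ is a round sphere in $\CC^{n+1}$, near which $Q_1$ is the cone $\{p=0\}$. Let $V$ be the Milnor fiber of $p$. It is a handlebody with handles of indices $0$ and $n$, and $\partial V=\partial Q_1$ is $(n-2)$-connected~\cite{Mi}.

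We have $Y_1\simeq M\vee S^{2n+1}$; let $\pi:Y_1\to M$ be the projection. We claim that $\pi:Q_1\to M$ is $n$-connected. Van Kampen's theorem gives $\pi_1Q_1=\pi_1Q=\pi_1Y=\pi_1Y_1$. With coefficients in the group ring, excision and the Thom isomorphism give an exact sequence
\[
 H_{j-1}(H,Q\cap H)\longrightarrow H_j(Y_1,Q_1)\longrightarrow H_j(Y,Q).
\]
For $j\leq n$ the outer groups vanish, by the Lefschetz hyperplane theorem and Lemma~\ref{lefschetz}. This proves the claim.

Over $Y_1$ the section $u$ is a complex function. There is a second function $u'$, with the same values near $\partial Y_1$, whose zero set is $(M\times0)\sqcup V$. Indeed, take the coordinate of $D^2$ on $M\times D^2$ and a small smoothing of $p$ on the rest of $Y_1$, and use (iii) to match them with $u$ on $\partial Y$. A generic homotopy from $u$ to $u'$ has as its zero set a bordism from $Q_1$ to $M\sqcup V$, relative to the boundary and with trivial normal bundle in $Y_1\times[0,1]$. Since $\pi_{2n+1}BU=0$, we have $TY_1=\pi^*TM$ as stable complex bundles. Thus $Q_1$ and $M\#V$ have bordant smoothings in $\cB=M$, and these induce their stable complex structures.

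For large $d$ and a generic form $q(z_1,\dots,z_{n+1})$ of degree $d$, the hypersurface $\{z_0^{d-k}p+q=0\}$ is singular only at the origin. By finite determinacy it is the cone $\{p=0\}$ in suitable holomorphic coordinates there. Choose a K\"ahler form in the Fubini--Study class which is flat in these coordinates near the origin. Replacing a small part of the cone by $V$ gives $X_d$. Replacing it by a rescaled copy of $Q_1$ gives a closed symplectic manifold
\[
 Q_d=(X_d\smallsetminus V)\cup Q_1 .
\]
Its symplectic class is $a$ on $X_d\smallsetminus V$ and zero on $Q_1$.

The manifold $Q_d$ is complex bordant to $M\sqcup X_d$. As $M$ is balanced,
\[
 \chi(Q_d)=c_n[M]+\chi(X_d)=\chi(M\#X_d).
\]
So $\chi(Q_1)=\chi(M\#V)$. By Theorem~\ref{kreck}(a), $Q_1$ and $M\#V$ become diffeomorphic, relative to the boundary and as stably complex manifolds, after adding $r$ copies of $S^n\times S^n$. The number $r$ does not depend on $d$.

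It remains to find $r$ such summands in $X_d\smallsetminus V$. For large $d$, Lemma~\ref{lattice} gives $r$ orthogonal hyperbolic pairs in $H_n(X_d)$ which are orthogonal to $H_n(V)$ and killed by $a^m$. The kernel of $a^m$ is the image of $\pi_{n+1}(\CP^\infty,X_d)$, so these classes are represented by spheres on which $TX_d$ is stably trivial. By the Whitney trick we may embed the spheres away from $V$, with one intersection point in each pair and no others. Their normal bundles are stably trivial with Euler number zero, hence trivial. By~\cite[Lemma 2]{Kr} they have framings compatible with the stable complex structure. Their neighborhoods are the required summands. \qed

\section{The Universal Summand}\label{universal}

Let $K_\infty=BU\times\CP^\infty$, with its universal stable bundle $\tau_\infty$ and the generator $\beta$ of $H^2(\CP^\infty)$. Give it a cell structure with cells of even dimension only, and let $K$ be the $n$-skeleton.

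\begin{proposition}\label{double}
There are a closed symplectic $2n$-manifold $(R,\omega_R)$ and a symplectic divisor $D\subset R$ such that the complement $W$ of a tubular neighborhood of $D$ has these properties:
\begin{itemize}
\item[(a)] $W$ and $\partial W$ are simply connected, and $(W,\partial W)$ is $(n-1)$-connected;
\item[(b)] some map $h:K\to W$ satisfies $h^*TW=\tau_\infty$ and $h^*[\omega_R]=\beta$;
\item[(c)] $H_n(W)$ contains a hyperbolic pair represented by spheres on which the stable complex tangent bundle is trivial.
\end{itemize}
\end{proposition}

\begin{proof}
Surgery below the middle dimension~\cite[Proposition 4]{Kr} gives a closed stably complex $2n$-manifold $M_K$ with an $n$-connected map to $K_\infty\times\CP^\infty$ whose first component classifies the tangent bundle. Let $\beta'\in H^2(M_K)$ come from the last factor. The inclusion of $K\times\mathrm{pt}$ lifts to a map $h:K\to M_K^\circ$. Add one summand $S^n\times S^n$ and apply Lemma~\ref{balance} and Theorem~\ref{implant}. We get a simply connected symplectic manifold $(R,\omega)$ containing $M_K^\circ$ and a punctured $S^n\times S^n$, with $[\omega]=a$ vanishing on both.

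For large $k$ there is a symplectic divisor $D$ dual to $ka+\beta'$ whose complement $W$ has handles of index at most $n$ only~\cite{Do,Au}. Let $\widehat R\to R$ be the circle bundle with Euler class $ka+\beta'$. This class is primitive, so $\widehat R$ is simply connected. The inclusion $D\to R$ is $(n-1)$-connected, hence so is $\partial W=\widehat R|_D\to\widehat R$. This gives (a).

The section defining $D$ embeds $W$ in $\widehat R$ as a page of an open book. The complement of the opposite closed page retracts onto $W$. By duality,
\[
 H_j(\widehat R,W)\cong H^{2n+1-j}(W)=0\qquad\text{for } j\leq n .
\]
So $W\to\widehat R$ is $n$-connected. Any map from an $n$-complex to $R$ that kills $ka+\beta'$ lifts to $\widehat R$, and can therefore be deformed into $W$. Apply this to $h$ and to the two factors of $S^n\times S^n$. Finally let $\omega_R$ be the sum of a large multiple of $\omega$ and a closed form representing $\beta$. Then $D$ is still symplectic, and (b) and (c) hold.
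\end{proof}

Let $T$ be the origami sum of two copies of $R$ along $D$. It is the double $\partial(W\times[0,1])$, and we give it the corresponding stable complex structure. Define
\[
 U=T\,\#\,(S^2\times S^{2n-2})\,\#\,\big(14+2(n-2)!\big)(S^n\times S^n).
\]
This manifold is simply connected and involves no choice depending on $M$.

Let $W\to\cB\to BU$ be the Moore--Postnikov factorization of the stable tangent bundle in which $W\to\cB$ is $n$-connected and the fiber $F$ of $\cB\to BU$ has $\pi_iF=0$ for $i\geq n$. We regard $\cB$ as a fibration over $BO$ through the complementary bundle. We record three facts.
\begin{itemize}
\item[(B1)] The composite $T\to W\to\cB$ is a smoothing. Indeed, by (a) the folding map $T\to W$ is bijective on homology below degree $n$, and it has a section.
\item[(B2)] The spheres in (c) are null-homotopic in $\cB$, because $\pi_n\cB\to\pi_nBU$ is injective.
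\item[(B3)] The composite $K\to W\to\cB$ extends to a map $K_\infty\to\cB$ over $BU$. The obstructions lie in the groups $H^{i+1}(K_\infty,K;\pi_iF)$, which all vanish.
\end{itemize}

\section{Folding Away the Middle Homology}\label{folding}

We now prove Theorem~\ref{main}. Let $M'$ be the balanced manifold that Lemma~\ref{balance} associates to $M$.

\subsection{Two symplectic manifolds}

Put $P=G_+\#\,G_-\#\,(S^n\times S^n)$, with the stable complex structures of Example~\ref{models}. Then $c_n[P]=(n+1)+(n-1)$ and $\chi(P)=2n+2$, so $P$ is balanced. Fix $d$ so large that Theorem~\ref{implant} applies to both $M'\#P$ and $P$, and that $b_\pm(X_d)\geq8$. With $N=P\#X_d$, we obtain symplectic forms on
\[
 X_+=M'\#N\qquad\text{and}\qquad X_-=N .
\]
Multiply both forms by a large integer $\ell$ and add closed forms supported in $N^\circ$ that represent $x+y$. The results are symplectic, induce the same stable complex structures as before, and lie in the class $\ell a+x+y$.

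The classes $a,x,y$ come from a map
\[
 N\longrightarrow K_0=\CP^\infty\vee\CP^\infty\vee\CP^\infty .
\]
This map is $n$-connected, and the stable tangent bundle of $N$ is pulled back from $K_0$. Let
\[
 \phi=(a^m,x^m,y^m):H_n(N)\longrightarrow H_n(K_0)=\ZZ^3 .
\]
By the Hurewicz theorem, $\ker\phi\cong\pi_{n+1}(K_0,N)$. This has the following consequence.

\begin{itemize}
\item[($*$)] Let $\Sigma$ be a closed connected $n$-manifold and $\iota:\Sigma\to K_0$ a map. Every class $z$ with $\phi(z)=\iota_*[\Sigma]$ is represented by a map $\Sigma\to N^\circ$ which lifts $\iota$ up to homotopy.
\end{itemize}

We use three maps $\iota$. Let $\iota_+$ and $\iota_-$ be the inclusions of $\CP^m$ in the second and third summands of $K_0$. They pull $\ell a+x+y$ back to the Fubini--Study class. The bundles $\iota_\pm^*TN-T\CP^m$ are the $\nu_\pm$ of Example~\ref{models}.

Let $\Sigma_0$ be the blow-up of $\CP^m$ at two points. It has a K\"ahler form $\sigma_0$ in the class $\ell h_0-E_1-E_2$, where $h_0$ is the hyperplane class and the $E_i$ are the exceptional classes. Pinching this connected sum gives $\iota_0:\Sigma_0\to K_0$, which pulls $a,x,y$ back to $h_0,-E_1,-E_2$. It induces isomorphisms on homology in degrees less than $n$. Let $\nu_0$ be the rank $m$ bundle in the class $\iota_0^*TN-T\Sigma_0$.

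\subsection{An orthogonal system}

\begin{lemma}\label{system}
There are mutually orthogonal classes $z,s_1,\dots,s_q$ in $H_n(N)$, with $q=b_n(N)-16$, and a class $f$ orthogonal to all the $s_i$, such that:
\begin{itemize}
\item[(i)] for each $i$ and one choice of sign, $s_i^2=\pm1$ and $\phi(s_i)=(\iota_\pm)_*[\CP^m]$;
\item[(ii)] $z^2=c_m(\nu_0)[\Sigma_0]$ and $\phi(z)=(\iota_0)_*[\Sigma_0]$;
\item[(iii)] $\phi(f)=0$ and $f\cdot z=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_\pm$ be the class of $\CP^m\subset G_\pm$, which satisfies the two conditions in (i). Let $u_0$ be any class with $\phi(u_0)=(\iota_0)_*[\Sigma_0]$. Start with $\Lambda=H_n(N)$.

Suppose that $\Lambda$ is a unimodular sublattice containing $u_+,u_-,u_0$, with $b_\pm(\Lambda)\geq8$. Lemma~\ref{lattice} gives a hyperbolic pair $e,f$ in $\Lambda\cap\ker\phi$ orthogonal to these three classes. For either sign, $s=u_\pm+e$ satisfies (i). Replace each of the three classes $u$ by $u-(u\cdot s)f$. This makes it orthogonal to $s$, and changes neither $u^2$ nor $\phi(u)$. Now replace $\Lambda$ by the orthogonal complement of $s$. It is unimodular, and $b_\pm$ has dropped by one.

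Continue until $b_+(\Lambda)=b_-(\Lambda)=8$, and choose $e,f$ once more. By ($*$) and Lemma~\ref{embed}, $u_0^2\equiv c_m(\nu_0)[\Sigma_0]\pmod 2$. So $z=u_0+e+\mu f$ satisfies (ii) and (iii) for a suitable integer $\mu$.
\end{proof}

By ($*$) and Lemma~\ref{embed}, applied to $N^\circ\subset X_\pm$, each of $X_+$ and $X_-$ contains disjoint isosymplectic copies of the following manifolds inside $N^\circ$:
\begin{itemize}
\item $\CP^m$ in each class $s_i$, with normal bundle $\nu_+$ or $\nu_-$ according to the sign of $s_i^2$;
\item $(\Sigma_0,\sigma_0)$ in the class $z$, with normal bundle $\nu_0$.
\end{itemize}

We also embed $\Sigma_0$ in $W$. The pair $(\iota_0^*TN,[\sigma_0])$ defines a map $\Sigma_0\to K_\infty$, which we deform into $K$ and compose with $h$. By Lemma~\ref{embed}, its self-intersection number has the parity of $c_m(\nu_0)[\Sigma_0]$. Adding multiples of the two spheres in Proposition~\ref{double}(c) changes this number by any even amount. It does not change the pullbacks of $TW$ and $[\omega_R]$, and by (B2) it does not change the homotopy class of the map to $\cB$. Lemma~\ref{embed} now gives an isosymplectic embedding of $\Sigma_0$ in $W$ with normal bundle $\nu_0$. Thus each half of $T$ contains a copy of $\Sigma_0$.

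Form the following origami sums.
\begin{enumerate}
\item Sum each of $X_+$ and $X_-$, along the $\CP^m$ in each class $s_i$, with a copy of $G_+$ or $G_-$ according to the sign of $s_i^2$.
\item Sum $X_+$ with one half of $T$, and $X_-$ with the other half, along $\Sigma_0$.
\end{enumerate}
The pattern of gluings is a tree, so the result is orientable. By Proposition~\ref{sum} it is an origami manifold. Since all the centers in $X_+$ lie in $N^\circ$, it has the form $M'\#U_d$. Here $U_d$ is the closed manifold obtained by the same gluings with $N$ in place of $X_+$.

\subsection{The diffeomorphism type}

\begin{proposition}\label{type}
The manifold $U_d$ is diffeomorphic to $T\#\,14(S^n\times S^n)$.
\end{proposition}

\begin{proof}
The centers are connected and have codimension $n\geq4$, and all the summands are simply connected. Hence $U_d$ is simply connected.

\emph{Euler characteristic.} A sum in step (1) changes $\chi$ by $\chi(\CP^n)-2\chi(\CP^m)=-1$. Also $\chi(N)=2+3(n-2)+b_n(N)$ and $\chi(\Sigma_0)=3m-1$. Therefore
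\[
 \chi(U_d)=\chi(T)+2\big(\chi(N)-q-2\chi(\Sigma_0)\big)=\chi(T)+28 .
\]

\emph{Bordism class.} Take the disjoint union of $T$, the two copies of $N$ and the copies of $G_\pm$, and multiply it by an interval. For each sum, attach the product of the normal disc bundle with an interval. This gives a bordism $C$ from the disjoint union to $U_d$. It is stably complex, because the normal bundles were identified by unitary maps.

Up to homotopy, $C=C_+\cup T\cup C_-$. Here $C_\pm$ is a copy of $N$ with the manifolds $G_\pm$ attached along the copies of $\CP^m$, and it meets $T$ in $\Sigma_0$. The class $\ell a+x+y$ extends over $C_\pm$, by the generator $x$ or $y$ on each attached manifold. Together with the stable tangent bundle and (B3), it defines a lift
\[
 C_\pm\longrightarrow K_\infty\longrightarrow\cB .
\]
By the choice of the embedding of $\Sigma_0$ in $W$, this map is homotopic on $\Sigma_0$ to the smoothing (B1) of $T$. Since $K^{-1}(\Sigma_0)=0$, the two are also homotopic as lifts over $BU$. So they combine to a $\cB$-structure on $C$.

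The closed manifolds making up $C_+$ and $C_-$ are the same, with the same stable complex structures and the same degree two classes. They enter with opposite signs, since the two halves of $T$ are oppositely oriented. Their bordism classes therefore cancel, and $U_d$ is $\cB$-bordant to $T$.

\emph{Connectivity.} It remains to show that $U_d\to\cB$ is $n$-connected. Both spaces are simply connected, so we may use homology.

We have $H_j(G_\pm,\CP^m)=0$ for $j\leq n+1$, and $H_j(N,\Sigma_0)=0$ for $j<n$. Hence $H_j(C,T)=0$ for $j<n$. The boundary map $H_n(C,T)\to H_{n-1}(T)$ factors through two copies of $H_{n-1}(\Sigma_0)=0$. So $H_j(T)\cong H_j(C)\cong H_j(\cB)$ for $j<n$.

By duality and the Thom isomorphism, $H_j(C,U_d)=\bigoplus H_{j-n}(\Sigma)$, summed over the centers $\Sigma$ of all the origami sums. This vanishes for $j<n$. In degree $n$, the map
\[
 \psi:H_n(C)\longrightarrow H_n(C,U_d)=\textstyle\bigoplus\ZZ
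\]
sends a class from one of the summands to its intersection numbers with the centers in that summand, up to sign. By Lemma~\ref{system}, the classes $s_i$ and $f$ in the two copies of $N$ map to a basis. So $\psi$ is onto, and $H_j(U_d)\cong H_j(C)\cong H_j(\cB)$ for $j<n$.

Finally, every class in $H_n(\cB)$ comes from a class in $H_n(T)$. Adding multiples of the two copies of $f$ puts the latter in $\ker\psi$, which is the image of $H_n(U_d)$. This does not change its image in $\cB$, because $N\to K_\infty$ factors through $K_0$ and $\phi(f)=0$. So $H_n(U_d)\to H_n(\cB)$ is onto.

Thus $U_d$ and $T\#\,14(S^n\times S^n)$ have bordant smoothings in $\cB$ and equal Euler characteristics. Theorem~\ref{kreck}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have constructed an origami form on
\[
 M'\#U_d\cong M\#(S^2\times S^{2n-2})\#\,(j+14)(S^n\times S^n)\,\#\,T ,
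\]
where $j<2(n-2)!$. By Example~\ref{quadric} and Proposition~\ref{sum}, we may add $2(n-2)!-j$ further copies of $S^n\times S^n$ at points outside $M^\circ$. The result is an origami form $\omega$ on $M\#U$.

On $M^\circ$ this form is the symplectic form of $X_+$. So it is exact there and induces the given stable complex structure. Represent $b$ by a closed form $\zeta$ supported in $M^\circ$. For large $c$, the form $c\,\omega+\zeta$ has all the required properties.
\end{proof}

\begin{remark}\label{limits}
Two limits of the method should be pointed out. First, the classes $s_i$ are carried by symplectic submanifolds of middle dimension, which requires $n$ to be even. Second, let $\Sigma$ have positive dimension and codimension at least four. After a sum along $\Sigma$, the origami form is not exact on the new fold. So these sums cannot produce manifolds with $b_2=0$, and another idea is needed to decide whether $U$ can be omitted.
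\end{remark}

\end{document}
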